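# The Noise Threshold of Semidefinite Relaxation for Sensor Registration on Arbitrary Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estimating the orientation biases of a sensor network is a non-convex least squares problem that is commonly solved by semidefinite relaxation (SDR). On poorly connected networks, the known guarantees that the relaxation is tight require the noise to vanish polynomially in the network size. In this paper, we show that tightness under isotropic random noise is governed by the cycles of the network rather than by its connectivity. We define a *cycle resistance* $\lambda$, which is at most the length of the longest cycle in any cycle basis. On every network with $K$ measurements, and in every dimension, the SDR is tight with high probability when the noise variance is below a constant times $1/(\lambda\log^4K)$. Its solution attains the Cramér–Rao bound, to first order, for every pair of sensors for which that bound is small. In dimensions two and three we prove a converse. Among noise levels at most one, the level at which tightness is first lost is $\lambda^{-1/2}$ up to logarithmic factors, on every network. Beyond this scale no estimator can reliably avoid cycle slips.

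## 1 Introduction

### 1.1 Background and Motivation

Data from several sensors can be fused only after their reference frames have been aligned. Pu, Liu, Yan, Liu and Luo [1] studied this registration task for asynchronous planar sensors. They showed that each sensor can estimate its range bias alone, whereas the azimuth biases are coupled in a non-convex quadratic program. They also proved that the SDR of this program has a unique rank-one solution when the noise is below a threshold, which comes from the implicit function theorem.

Their concluding section asks how many samples bring the noise below the threshold, how the solution compares with the Cramér–Rao lower bound (CRLB), and what happens in three dimensions. We study these questions for the orientation biases of an arbitrary network of pairwise comparisons. The same problem is known as phase synchronization and as rotation averaging.

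The main difficulty is that large networks are usually poorly connected. Along a road or a coastline, errors accumulate until the relative orientation of distant sensors is essentially unknown. The optimizer is then far from the truth, and a perturbation argument around the truth does not apply.

### 1.2 Related Works

Local stability results [1–4] give global optimality below an instance-dependent noise level. In particular, [2] treats three-dimensional asynchronous registration in this way.

Explicit conditions for general graphs use the algebraic connectivity [5, 6]. The condition in [5] asks that all residual angles be at most of the order of the algebraic connectivity divided by the maximum degree. With $M$ sensors this is of order $1/M$ on a square grid and $1/M^2$ on a ladder. A single ring can be solved explicitly, and its relaxation is tight for generic rotation-valued data [5, 7].

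The problem of explaining tightness under random noise was raised in [8]. For the complete graph it was addressed in [9], and near-optimal bounds were obtained in [10, 11]. Optimal estimation error on Erdős–Rényi graphs is established in [12], and CRLBs on general graphs in [13, 14].

Carlone and Censi [15] reduced planar orientation estimation to integer least squares over winding numbers, and showed the value of short cycle bases. Our parameter $\lambda$ is determined by the shortest vector of their lattice. To our knowledge, it has not been related to the tightness of the SDR before.

### 1.3 Our Contributions

1. *A screening property of networks.* On any weighted graph, electrical currents become negligible beyond resistance distance $O(\lambda\log^2K)$ (Theorem 1).

2. *Tightness and efficiency on every network.* The SDR is tight with high probability when $\sigma^2\lambda\log^4K$ is small, where $\sigma$ is the noise level (Theorem 2). Its solution attains the CRLB (Theorem 3). Nothing is assumed about degrees, diameter or spectral gap. On grids and ladders, the admissible noise rises from an inverse power of $M$ to order $1/\log^2M$.

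3. *A converse on every network.* In dimensions two and three, tightness is first lost at $\sigma\approx\lambda^{-1/2}$, up to logarithmic factors. This is also the scale at which cycle slips become unavoidable for any method (Theorem 4 and Corollary 2).

Our results concern $\sigma\le1$, where single measurements are informative. They complement [10, 11], which allow $\sigma\gg1$ on the complete graph.

*Notation.* We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|_{\rm op}$ for the operator norm, and $\operatorname{skew}A=(A-A^T)/2$. The letters $C$ and $\gamma$ denote large and small positive constants. They depend only on the dimensions $d$ and $q$ introduced below.

## 2 The Network Registration Problem

Let $G=(V,E)$ be a connected graph on $M\ge3$ sensors. Each link $e=(e^-,e^+)$ has a fixed orientation and a weight $c_e\ge1$, which can be read as its number of measurements. Put $K=\sum_ec_e$.

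Sensor $i$ has an unknown orientation $Q_i\in SO(d)$, where $d\ge2$. At noise level $\sigma$ we observe
$$Y_e=Q_{e^-}\,\Phi\big(\sigma w_e/\sqrt{c_e}\big)\,Q_{e^+}^T,\qquad e\in E,\tag{1}$$
where the $w_e\in\mathbb R^q$ are independent standard Gaussian vectors.

The map $\Phi:\mathbb R^q\to\mathbb R^{d\times d}$ is $C^1$, with $\Phi(0)=I$ and $\|D\Phi(z)\|_{\rm op}\le1+|z|$. It is also *isotropic*: for each $O\in O(d)$ there is an orthogonal map $\rho$ of $\mathbb R^q$ with $\Phi(\rho z)=O\Phi(z)O^T$. Three examples follow.

* *Additive noise.* Take $\Phi(W)=I+W$ on $\mathbb R^{d\times d}$.
* *Rotational noise.* Take $\Phi(W)=\exp(\operatorname{skew}W)$.
* *Asynchronous planar tracks.* Identify planar vectors and rotations with complex numbers. The two sensors of link $e$ observe, at arbitrary times, a target with unknown constant velocity $v_e$, where $|v_e|\ge1$. After removing its range bias, each obtains a velocity estimate $\hat v_\pm=Q_{e^\pm}^*v_e+n_\pm$. The $n_\pm$ are independent circular Gaussians with variance $\sigma^2/4$ per coordinate. Then $Y_e=\hat v_-^*\hat v_+/c_e$ has the form (1), with $c_e=|v_e|^2$ and $\Phi(a,b)=(1+a/2)(1+b/2)$.

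For functions $f$ on $V$ and $a,b$ on $E$, write
$$\nabla f(e)=f(e^+)-f(e^-),\qquad \bar f(e)=\tfrac12\big(f(e^+)+f(e^-)\big),\qquad\langle a,b\rangle=\sum_ec_ea_eb_e,$$
and $\|a\|^2=\langle a,a\rangle$. Note that $\nabla(fg)=\bar f\nabla g+\bar g\nabla f$.

A *flow* is a function on $E$ that is orthogonal to all gradients. Let $\Pi$ and $\Pi^\perp$ be the orthogonal projections onto gradients and onto flows. These notions extend entrywise to matrix-valued functions.

## 3 A Least Squares Formulation and Its Relaxation

We estimate the orientations, up to a common rotation, by solving
$$\min_{X\in SO(d)^V}\ \sum_ec_e\,|Y_e-X_{e^-}X_{e^+}^T|^2.\tag{2}$$
For additive noise this is maximum likelihood estimation. For asynchronous tracks it results from eliminating the velocities by least squares, as in [1], and it uses only the observable products $c_eY_e$.

The SDR of (2) is
$$\max_{\Xi}\ \sum_ec_e\operatorname{Tr}\big(Y_e^T\Xi_{e^-e^+}\big)\quad\text{s.t.}\quad\Xi\succeq0,\quad\Xi_{ii}=I_d\ \ (i\in V).\tag{3}$$
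We call (3) *tight* if it has a unique solution and this solution has the form $\Xi_{ij}=X_iX_j^T$ with $X\in O(d)^V$. If the $X_i$ are rotations, they solve (2). For $d=2$, the complex relaxation of the kind used in [1] embeds in (3), so it then has a unique rank-one solution as well.

Given $X\in O(d)^V$, decompose the aligned data as
$$Z_e=X_{e^-}^TY_eX_{e^+}=P_e+J_e,$$
with $P_e$ symmetric and $J_e$ skew-symmetric. We call $J$ the *residual*. For $f:V\to\mathbb R^d$, define
$$S(f)=\sum_ec_e\Big(\tfrac12\nabla f(e)^TP_e\nabla f(e)-\bar f(e)^TJ_e\nabla f(e)\Big).$$
For a scalar or matrix-valued function $a$ on $E$, define
$$N(a)=\sup\big\{|\langle a,\Pi^\perp(\bar f\nabla g)\rangle|:\ f,g:V\to\mathbb R,\ \|\nabla f\|,\|\nabla g\|\le1\big\}.$$
When $a$ is a flow, $\Pi^\perp$ can be omitted. The following is the usual dual certificate [5, 9] in a convenient form.

**Proposition 1.**

(a) *$X$ is a stationary point of the objective in (2) if and only if $J$ is a flow.*

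(b) *Every feasible $\Xi$ can be written as $\Xi_{ij}=X_iU_iU_j^TX_j^T$ with $U_iU_i^T=I_d$. The objective of (3) at $(X_iX_j^T)$ exceeds its value at $\Xi$ by the sum of $S$ over the columns of $U$.*

(c) *If $J$ is a flow, $\max_e|P_e-I|\le\frac14$ and $N(J)\le\frac1{4d}$, then (3) is tight with solution $X$.*

*Proof.* Under the variation $\dot X_i=X_i\theta_i$, with $\theta_i$ skew, the derivative of $\sum_e c_e\operatorname{Tr}Z_e$ is $-\langle J,\nabla\theta\rangle$. This gives (a).

For (b), factor $\Xi$ and use
$$I-U_{e^-}U_{e^+}^T=\tfrac12\nabla U\nabla U^T-\bar U\nabla U^T.$$
The first term is symmetric. The second is skew because $\nabla(UU^T)=0$.

Under the hypotheses of (c), $S(f)\ge(\frac38-dN(J))\|\nabla f\|^2\ge\frac18\|\nabla f\|^2$. So only constant $U$ are optimal. ∎

## 4 Cycle Resistance: A Screening Property

Let $\mathcal H$ be the set of $h\in\mathbb R^E$ whose signed sum around every cycle is an integer, with at least one of these integers nonzero. The *cycle resistance* of the network is
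$$\lambda=\max\Big\{1,\ \sup_{h\in\mathcal H}\|h\|^{-2}\Big\}.\tag{4}$$
When $\lambda>1$, the supremum is attained. Then $1/\lambda$ is the least energy of a phase field, measured in turns, that winds around some cycle. A tree has $\lambda=1$, and a ring with unit weights has $\lambda=M$.

**Proposition 2.** *If the cycle space is spanned by cycles with $\sum_e 1/c_e\le\ell_0$, then $\lambda\le\max\{1,\ell_0\}$. In particular, $\lambda\le K$.*

*Proof.* Any $h\in\mathcal H$ has a nonzero integer sum around one of the spanning cycles. By Cauchy–Schwarz, $1\le\ell_0\|h\|^2$. ∎

Thus $\lambda\le3$ for chordal graphs, and $\lambda\le4$ for rectangular grids of any dimension and aspect ratio. For a planar graph with a cycle, $\lambda$ is at most the largest length of an inner face.

We recall some facts on electrical networks [16]. Let $g_{ij}$ be the potential of the unit current between $i$ and $j$. It is defined up to a constant by
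$$\langle\nabla g_{ij},\nabla f\rangle=f(j)-f(i)\quad\text{for all }f.$$
Write $g_e=g_{e^-e^+}$. The effective resistance $R(i,j)=\|\nabla g_{ij}\|^2$ is a metric, with $R\le K$ and $R(e^-,e^+)\le1$. Moreover, $|f(i)-f(j)|^2\le R(i,j)\|\nabla f\|^2$.

By the maximum principle, every nonempty superlevel set of $g_{ij}$ is connected and contains $j$. Every nonempty sublevel set is connected and contains $i$. Together with reciprocity, this gives
$$|g_{ij}(k)-g_{ij}(k')|=|g_{kk'}(i)-g_{kk'}(j)|\le\min\{R(i,j),R(k,k')\}.\tag{5}$$

**Theorem 1.** *Let $\ell=C\lambda\log^2K$. For every link $e$ and all sensors $i,j$,*
$$R(e^-,i)\ge R(i,j)+\ell\quad\Longrightarrow\quad|g_e(i)-g_e(j)|\le K^{-10}.$$

The proof is in Appendix A. Intuitively, a current that travels far from $e$ and returns must use two well-separated routes. These routes form a cycle around which a phase could wind at little cost, which (4) forbids.

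## 5 The Noise Threshold of the Relaxation

### 5.1 Below the Threshold

In statements about several noise levels, the vector $w$ in (1) is held fixed.

For $d\in\{2,3\}$, regard $SO(2)$ as a subgroup of $SO(3)$. Call $U\in SO(3)^V$ *$\delta$-liftable* if it is represented by unit quaternions $u_i$ with $|\nabla u(e)|\le\delta$ on every link. An estimate $X$ is *slip-free* if its error field $(Q_i^TX_i)$ is $\frac12$-liftable. This excludes gross errors on links, and errors that accumulate to a full turn around a cycle.

**Theorem 2.** *Suppose that $\sigma^2\lambda\log^4K\le\gamma$. With probability at least $1-K^{-10}$, the SDR (3) is tight at every noise level $t\in[0,\sigma]$. Its solution $\hat X$ consists of rotations, and is the unique global minimizer of (2) up to a common rotation. For $d\in\{2,3\}$, it is slip-free.*

With additive noise of any variance $\sigma^2$, it therefore suffices to average $\lceil C\sigma^2\lambda\log^4K\rceil$ independent copies of the data. Proposition 2 gives the following special case.

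**Corollary 1.** *Suppose that $G$ has unit weights and a basis of cycles of length at most $\ell_0$. Then the conclusion of Theorem 2 holds for $\sigma\le\gamma/(\sqrt{\ell_0}\log^2M)$.*

In the additive model, the Fisher information is the form $\|\nabla\theta\|^2/\sigma^2$ on skew fields $\theta$. The CRLB for the relative orientation of $i$ and $j$ is therefore $\binom d2\sigma^2R(i,j)$; compare [13, 14]. In the next result, $\hat X$ may be any field of rotations when (3) is not tight.

**Theorem 3.** *Let $1/K\le\tau\le1$ and $\sigma^2\lambda\log^4K\le\gamma\tau^2$. For every pair $i,j$ with $\sigma^2R(i,j)\le\gamma\tau$,*
$$\mathbb E\,|\hat X_i\hat X_j^T-Q_iQ_j^T|^2\le(1+\tau)\binom d2\sigma^2R(i,j)+K^{-10}.$$

Both theorems are proved in Appendix B. The argument has two parts.

First, because $J$ is a flow, the sum $\langle J,\bar f\nabla g\rangle$ has a cancellation similar to that in Wente's inequality [17]. With Theorem 1, this reduces the bound on $N(J)$ to resistance balls of radius $O(\lambda\log^3K)$.

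Second, within such a ball, and in the frame of its center, the nonlinear residual obeys the same bound as white noise. No global closeness of $\hat X$ to the truth is needed.

### 5.2 Above the Threshold

**Theorem 4.** *Let $d\in\{2,3\}$, let the noise be additive, and let $0<\sigma\le1$.*

(a) *For every estimator there is a truth $Q$ under which it is slip-free with probability at most $\frac12+\frac2{\sigma\sqrt\lambda}$.*

(b) *If $\sigma^2\log K\le\gamma$, then (3) is tight at all levels $t\in[0,\sigma]$ with probability at most $\frac12+\frac2{\sigma\sqrt\lambda}+K^{-10}$.*

The proof is in Appendix C. Define the threshold
$$\sigma_*=\sup\{\sigma\le1:\ \text{(3) is tight at every level }t\in[0,\sigma]\}.$$

**Corollary 2.** *For $d\in\{2,3\}$ and additive noise, every network satisfies*
$$\mathbb P\Big(\sigma_*\ge\frac{\gamma}{\sqrt\lambda\,\log^2K}\Big)\ge1-K^{-10},\qquad\mathbb P\Big(\sigma_*\le C\sqrt{\frac{\log K}{\lambda}}\Big)\ge\frac13.$$
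*If $\lambda\ge C\log K$, then $\sigma_*\le16/\sqrt\lambda$ with probability at least $\frac13$.*

*Proof.* The first bound is Theorem 2. If $\lambda\ge C\log K$, apply Theorem 4(b) with $\sigma=16/\sqrt\lambda$. Otherwise use $\sigma_*\le1$. ∎

We use the first loss of tightness because of examples such as the single ring with rotational noise. That relaxation is almost surely tight at each fixed level [7]. It loses tightness at isolated levels, where its solution jumps.

## 6 Concluding Remarks

One parameter determines, up to logarithmic factors, how much noise the relaxation tolerates on a given network. Its value is set by long cycles that are not filled in by short ones. In particular, long and thin networks are as favorable as square grids, although their distant sensors cannot be aligned accurately.

Several questions remain open. We do not know the optimal power of $\log K$ in Theorem 2. The proof uses independent isotropic link errors, so it does not cover anisotropic polar noise, or the joint estimation of range, position and orientation biases. It also gives no global guarantee for the gradient projection method considered in [1].

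## Appendix A: Proof of Theorem 1

All proofs use only the inequality $\sum_e c_e\le K$. Enlarging $K$ to a fixed constant changes only $C$ and $\gamma$, so we assume from now on that $K$ is large.

Let $\Delta$ be the triangle with vertices $(0,0)$, $(1,0)$ and $(1,1)$. The next lemma averages over the center of a radial projection, a device due to Federer and Fleming [18].

**Lemma 1.** *Let $F:V\to\mathbb R^2$, extended linearly along links. Suppose that $F$ maps some closed walk to a loop winding once around the interior of $\Delta$. Then $\|\nabla F\|^2\ge1/(C_1\lambda\log K)$, where $C_1\ge1$ is an absolute constant.*

*Proof.* We may assume $\|\nabla F\|\le1$, so that $s_e=|\nabla F(e)|\le1$. For almost every $z\in\Delta$, let $2\pi h_z(e)$ be the signed angle subtended at $z$ by the image of $e$. Then $h_z\in\mathcal H$, and
$$|h_z(e)|\le\tfrac12\min\{1,\ s_e/|F(e^-)-z|\}.$$
Integration in polar coordinates gives
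$$\int_\Delta h_z(e)^2\,dz\le Cs_e^2\big(1+\log(1/s_e)\big)\le C(s_e^2+K^{-4})\log K.$$
Summing with weights $c_e$ gives $1/(2\lambda)\le C(\|\nabla F\|^2+K^{-3})\log K$. The term $K^{-3}$ can be absorbed because $\lambda\le K$. ∎

Fix $e,i,j$ as in Theorem 1. Put $g=g_e$, and let $\varphi=g_{e^-i}$, normalized by $\varphi(e^-)=0$. By (5), $|\nabla\varphi|\le1$ on every link, and $\varphi(i),\varphi(j)\ge\ell$.

Let $V_t=\{\varphi\ge t\}$. Let $\omega(t)$ be the oscillation of $g$ on $V_t$. Let $T(t)$ be the sum of $c_{e'}\nabla g(e')^2$ over links $e'$ with an endpoint in $V_t$. Both are zero if $V_t$ is empty.

Set $b=8C_1\lambda\log K$, and let $\chi_t$ be the truncation of $(\varphi-t)/b$ to $[0,1]$. For $t\ge1$, the function $\chi_t$ vanishes at both ends of $e$, and
$$\|\nabla\chi_t\|^2\le\langle\nabla\chi_t,\nabla\varphi\rangle/b\le1/b.$$
We claim that, for $t\ge1$,
$$b\,T(t+3b)\le\omega(t+b)^2\le\tfrac12\,b\,T(t).\tag{6}$$
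We may assume that $V_{t+b}$ is nonempty. Write $\omega=\omega(t+b)$, and shift $g$ so that its minimum on $V_{t+b}$ is $0$.

*The right inequality.* Assume $\omega>0$. Let $\psi$ be the truncation of $g/\omega$ to $[0,1]$, and put $F=(\chi_t,\chi_t\psi)$. Since sublevel and superlevel sets are connected, there is a closed walk made of four pieces:

1. from $e^-$ to a minimizer of $g$ on $V_{t+b}$, inside $\{g\le0\}$;
2. from there to a maximizer of $g$ on $V_{t+b}$, inside $V_{t+b}$;
3. from there to $e^+$, inside $\{g\ge\omega\}$;
4. back along $e$.

The map $F$ sends the first three pieces along the three successive sides of $\Delta$, and the last to the origin. Lemma 1 and the product rule give
$$8/b\le\|\nabla F\|^2\le3/b+2T(t)/\omega^2.$$
This proves the right inequality.

*The left inequality.* Take $\chi=\chi_{t+b+1}$. On each link $e'$,
$$\big(\nabla(\chi g)\big)^2=\nabla g\,\nabla(\chi^2g)+g(e'^-)g(e'^+)(\nabla\chi)^2.$$
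The first term has weighted sum zero, because $\chi$ vanishes at both ends of $e$. Where $\nabla\chi\ne0$, both endpoints lie in $V_{t+b}$. Hence $\|\nabla(\chi g)\|^2\le\omega^2/b$. Finally, $\chi=1$ at both ends of every link meeting $V_{t+3b}$. This proves (6).

Since $T(1)\le\|\nabla g\|^2\le1$, iteration gives $\omega(1+(3k+1)b)^2\le b\,2^{-k}$. Taking $k$ of order $\log K$ gives $\omega(\ell)\le K^{-10}$. Both $i$ and $j$ lie in $V_\ell$, so the theorem follows. ∎

## Appendix B: Proofs of Theorems 2 and 3

We use four standard facts. Here $y,y'$ are independent $\mathcal N(0,t^2I)$ vectors, and $H$ is a Lipschitz map into a Euclidean space.

* **(G1)** If $\mathbb P(y\in A)\ge\frac12$, then $\mathbb P(\operatorname{dist}(y,A)>s)\le e^{-s^2/(2t^2)}$. A real $L$-Lipschitz function of $y$ deviates from its mean by more than $s$ with probability at most $2e^{-s^2/(2L^2t^2)}$. Also, $\mathbb E|H-\mathbb EH|^2\le t^2\,\mathbb E|DH|^2$. See [19].
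* **(G2)** For convex $\Psi$, $\mathbb E\Psi(H(y)-\mathbb EH)\le\mathbb E\Psi(\frac\pi2DH(y)y')$. This is the Maurey–Pisier inequality [20].
* **(G3)** For skew $n\times n$ matrices $A_k$ and independent standard Gaussians $\xi_k$, $\mathbb E\|\sum\xi_kA_k\|_{\rm op}\le(2\|\sum A_k^TA_k\|_{\rm op}\log2n)^{1/2}$. See [21].
* **(G4)** The mean of a convex function of a centered Gaussian vector is monotone in its covariance. This follows from Jensen's inequality.

Replacing $X_i$ by $Q_i^TX_i$, we assume that $Q_i=I$ for all $i$.

### B.1 Localization

Let $p=\lceil\log_2K\rceil$ and $r=(4p+5)\ell$, so that $1\le r\le C\lambda\log^3K$.

For $o\in V$, let $D_o\subset E_o'\subset E_o$ be the sets of links $e$ with $R(o,e^-)$ at most $4p\ell$, $(4p+2)\ell$ and $(4p+4)\ell$, respectively. Both ends of each link in $E_o$ are within resistance distance $r$ of $o$.

For $\alpha\in\mathbb R^E$, put
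$$f_e=\sqrt{c_e}\,\big(g_e-g_e(o)\big),\qquad f_\alpha=\sum_e\alpha_ef_e.$$
Then $\nabla f_\alpha=\Pi(\alpha/\sqrt c)$. So the $f_\alpha$ with $|\alpha|\le1$ are exactly the functions with $f(o)=0$ and $\|\nabla f\|\le1$. Reciprocity gives $\sum_ef_e(i)^2=R(o,i)$.

Let $\mathcal F_o$ consist of the $f_\alpha$ with $|\alpha|\le1$ and $\alpha$ supported on $D_o$. Define the seminorm $N_o$ in the same way as $N$, but with $f,g\in\mathcal F_o$.

Theorem 1 gives
$$|\nabla g_e(e')|\le K^{-10}\quad\text{if }R(e^-,e'^-)\ge2\ell.\tag{7}$$
Hence every $g\in\mathcal F_o$ has $|\nabla g|\le K^{-9}$ outside $E_o'$. It follows that
$$\sum_ec_e\nabla g(e)^2\max_\pm R(o,e^\pm)\le2r.\tag{8}$$

**Lemma 2.** *Let $J$ be a matrix-valued flow with $|J_e|\le1$ for all $e$.*

(a) *$N_o(a)\le\sqrt{2r}\,\|a\|$ for every $a$, and $N_o(J\mathbf 1_{E\setminus E_o})\le K^{-7}$.*

(b) *$N(J)\le2\max_oN_o(J)+K^{-6}$.*

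(c) *If $\theta:V\to\mathbb R$ vanishes at $o$ and $f,g\in\mathcal F_o$, then $|\langle J,\bar\theta\bar f\nabla g\rangle|\le C\sqrt r\,(1+N(J))\|\nabla\theta\|$.*

(d) *If $a$ is a centered Gaussian function on $E$ whose covariance, with respect to $\langle\cdot,\cdot\rangle$, is at most $s^2I$, then $\mathbb EN_o(a)\le Cs\sqrt{r\log K}$.*

*Proof.* It suffices to treat scalar functions. For (a)–(c), pair with a fixed matrix of norm one. For (d), sum over entries.

(a) The first bound follows from (8). For the second, split $\bar f\nabla g=a_1+a_2$, where $a_1$ is the restriction to $E_o'$. Since $|f|\le\sqrt K$, we have $\|a_1\|\le\sqrt K$ and $\|a_2\|\le K^{-8}$. Outside $E_o$,
$$\Pi^\perp a_1=-\sum_ec_ea_1(e)\nabla g_e,$$
which is at most $K^{-9}$ in absolute value by (7). Thus $\|\mathbf 1_{E\setminus E_o}\Pi^\perp(\bar f\nabla g)\|\le2K^{-8}$. Now use $\|J\|\le\sqrt K$.

(b) This is an instance of operator norm localization; compare [22]. The skew matrix
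$$B_{ee'}=\sqrt{c_ec_{e'}}\,\langle J,\bar g_e\nabla g_{e'}\rangle$$
has operator norm $N(J)$. Its principal submatrix on $D_o$ has norm $N_o(J)$.

Suppose that $R(e^-,e'^-)\ge4\ell$. Since $J$ is a flow, we may replace $g_e$ by $g_e-g_e(e'^-)$ in $B_{ee'}$. On a link $e''$ with $R(e'^-,e''^-)<2\ell$, this function is at most $K^{-10}$ at both ends, by Theorem 1. On all other links, $|\nabla g_{e'}|\le K^{-10}$. Both factors are always at most $1$, so $|B_{ee'}|\le K^{-8}$.

Setting these entries to zero gives a matrix $B'$ with $\|B-B'\|_{\rm op}\le K^{-7}$. We may assume $B'\ne0$. Since $B'$ is skew, some coordinate vector $\mathbf 1_{e_0}$ satisfies
$$|B'^{\,p}\mathbf 1_{e_0}|\ge\|B'\|_{\rm op}^p/\sqrt K\ge\big(\|B'\|_{\rm op}/\sqrt2\big)^p.$$
So for some $k<p$, the nonzero vector $\alpha=B'^{\,k}\mathbf 1_{e_0}$ satisfies $|B'\alpha|\ge\|B'\|_{\rm op}|\alpha|/\sqrt2$. Both $\alpha$ and $B'\alpha$ are supported on $D_o$ for $o=e_0^-$. Hence $\|B'\|_{\rm op}\le\sqrt2\,(N_o(J)+K^{-7})$, and (b) follows.

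(c) Normalize $\|\nabla\theta\|=1$. Let $u$ be the product of the truncations of $\theta$ and $f$ to $[-\sqrt r,\sqrt r]$. Then $\|\nabla u\|\le2\sqrt r$, so
$$|\langle J,\bar u\nabla g\rangle|\le2\sqrt r\,N(J).$$
On $E_o$ the truncations have no effect, and $\bar u-\bar\theta\bar f=\frac14\nabla\theta\nabla f$. This difference contributes at most $\frac14$. The links outside $E_o$ contribute at most $2K\cdot K\cdot K^{-9}$.

(d) By (G4), we may take $a=s\sum_k\xi_kb_k$ for an orthonormal basis $(b_k)$ of functions on $E$. Then $N_o(a)=s\|\sum\xi_kA_k\|_{\rm op}$, where $A_k$ is the skew matrix indexed by $D_o$ with entries $\langle b_k,\Pi^\perp(\bar f_e\nabla f_{e'})\rangle$. For a unit vector $\alpha$,
$$\sum_k|A_k\alpha|^2\le\sum_e\|\bar f_e\nabla f_\alpha\|^2\le2r,$$
by (8) and the identity $\sum_ef_e(i)^2=R(o,i)$. Apply (G3). ∎

### B.2 Stability of the Solution

For $y=(y_e)$, consider the data $Y_e=\Phi(y_e/\sqrt{c_e})$. To a stationary point $X$ we attach the *statistics*
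$$|y_e|/\sqrt{c_e},\qquad|X_{e^-}X_{e^+}^T-I|,\qquad N_o(J)\qquad(e\in E,\ o\in V).$$
There are at most $3K+1$ of them. They do not change when all $X_i$ are multiplied on the right by one orthogonal matrix. Let $m$ be their maximum.

Let $\mathcal G_\varepsilon$ be the set of $y$ that have a stationary point with $m<\varepsilon$. Put $\mathcal G=\mathcal G_{\varepsilon_0}$, where $\varepsilon_0$ is a small constant.

**Lemma 3.** *For $y\in\mathcal G$, the SDR is tight and this stationary point is its solution. The sets $\mathcal G_\varepsilon$ with $\varepsilon\le\varepsilon_0$ are open. With the normalization $X_o=I$, the solution is a $C^1$ function of $y$. Its derivative $\dot X_i=X_i\theta_i$ in a direction $\dot y$ satisfies $\theta_o=0$ and*
$$\|\nabla\theta\|\le\big(1+C(m+K^{-6})\big)|\dot y|\le2|\dot y|,\qquad\dot J=[J,\bar\theta]+\zeta,\quad\|\zeta\|\le C|\dot y|.\tag{9}$$
*Moreover, let $L=C\sqrt r$. If $y\in\mathcal G$ and $m(y)+L|y'-y|<\varepsilon_0$, then $y'\in\mathcal G$, and each statistic changes by at most $L|y'-y|$.*

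*Proof.* We have $|Z_e-I|\le3m$, and $N(J)\le2m+K^{-6}$ by Lemma 2(b). So Proposition 1(c) gives tightness.

Differentiating $Z$ and taking skew parts gives
$$\dot J=[J,\bar\theta]+\tfrac12(P\nabla\theta+\nabla\theta\,P)+\operatorname{skew}(X_{e^-}^T\dot YX_{e^+}),\tag{10}$$
where $[\cdot,\cdot]$ is the commutator. Pair the three terms with $\nabla\theta$.

* The first pairing is at most $CN(J)\|\nabla\theta\|^2$ in absolute value.
* The second is at least $(1-3m)\|\nabla\theta\|^2$.
* The third is at most $(1+m)|\dot y|\,\|\nabla\theta\|$ in absolute value.

Thus the derivative in $\theta$ of the stationarity equation $\Pi J=0$ is injective on $\{\theta_o=0\}$. It is bijective by a dimension count. The implicit function theorem gives openness and smoothness, and $\langle\dot J,\nabla\theta\rangle=0$ gives (9).

The first two kinds of statistics are therefore locally $2$-Lipschitz. Since $\dot J$ is a flow, (8), (9) and Lemma 2(c) give
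$$N_o(\dot J)=\sup_{f,g\in\mathcal F_o}\big|\langle[J,\bar\theta]+\zeta,\ \bar f\nabla g\rangle\big|\le C\sqrt r\,|\dot y|.$$

Now follow the solution along the segment from $y$ to $y'$. At a first exit from $\mathcal G$, compactness of $O(d)^V$ would give a stationary point with $m\le m(y)+L|y'-y|<\varepsilon_0$. This is a contradiction. ∎

### B.3 The Probabilistic Estimate

Put $\kappa=\sigma\sqrt{r\log K}$.

**Lemma 4.** *Let $K^{-2}\le\varepsilon\le\varepsilon_0/4$ and $\kappa\le\gamma\varepsilon$. Then $\mathbb P(tw\in\mathcal G_\varepsilon)\ge1-K^{-98}$ for every $t\in(0,\sigma]$.*

*Proof.* This probability is continuous in $t$, and it tends to $1$ as $t\to0$. It therefore suffices to prove the bound under the assumption that the probability is at least $\frac12$.

Let $y=tw$. Let $\chi(y)$ be the truncation of $2-L\operatorname{dist}(y,\mathcal G_\varepsilon)/\varepsilon$ to $[0,1]$. By Lemma 3, the support of $\chi$ lies in $\mathcal G$, and $m\le3\varepsilon$ there. For small $\gamma$,
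$$\sigma L/\varepsilon\le1,\qquad\exp\big(-\varepsilon^2/(32L^2\sigma^2)\big)\le K^{-100}.\tag{11}$$
So (G1) gives $\mathbb P(\chi<1)\le K^{-100}$.

**Claim.** Every statistic $s$ satisfies $\mathbb E[\chi s]\le\varepsilon/16$.

Assume the claim. By Markov's inequality, the set $\{\chi=1,\ s\le\varepsilon/4\}$ has probability at least $\frac12$. By Lemma 3, all points within distance $\varepsilon/(4L)$ of this set lie in $\mathcal G$ and have $s\le\varepsilon/2$. By (G1) and (11), these points have probability at least $1-K^{-100}$. A union bound over the statistics proves the lemma.

*Proof of the claim for $N_o(J)$.* Normalize $X_o=I$, and set $H=\chi J\mathbf 1_{E_o}$, extended by zero outside $\mathcal G$. This is a bounded Lipschitz function of $y$.

Conjugating all the data by $O\in O(d)$ preserves $\chi$ and the law of $y$, and it conjugates $H$ by $O$. Each $\mathbb EH_e$ therefore commutes with $O(d)$. Being skew, it is zero.

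A *multiplier* $\mathsf A=(\mathsf A_e)_{e\in E_o}$ is a family of linear maps on skew matrices. Define
$$\Gamma=\sup_{\mathsf A}\ \mathbb E\,N_o(\mathsf AH)<\infty,$$
where the supremum is over deterministic multipliers with $\|\mathsf A_e\|_{\rm op}\le1$ for all $e$. We bound $\Gamma$ in terms of itself.

Let $\theta$ and $\zeta$ be as in (9), in the direction of an independent copy $y'$ of $y$. Then
$$DH(y)y'=(D\chi(y)y')\,J\mathbf 1_{E_o}+\chi\zeta\mathbf 1_{E_o}+[H,\bar\theta].$$
Apply (G2) with $\Psi=N_o\circ\mathsf A$, and estimate the three terms in turn.

1. The derivative $D\chi$ vanishes almost everywhere on $\{\chi=1\}$. By (11) and Lemma 2(a), the first term contributes at most $K^{-98}$.

2. Given $y$, the second term is a centered Gaussian with covariance at most $C\sigma^2I$, also after applying $\mathsf A$. By Lemma 2(d), it contributes at most $C\kappa$.

3. Let $\Theta$ be a skew-valued Gaussian field, independent of $y$, such that $\Theta_o=0$ and $\nabla\Theta$ is standard Gaussian in the space of gradients. Given $y$, the covariance of $\theta$ is at most that of $2\sigma\Theta$, by (9). So (G4) bounds the third contribution by $2\sigma\,\mathbb EN_o(\mathsf A[H,\bar\Theta])$.

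Now condition on $\Theta$ instead. The maps $\mathsf A_e[\,\cdot\,,\bar\Theta(e)]$ form a multiplier that is independent of $H$. Each coordinate of $\Theta_i$, in an orthonormal basis, has variance $R(o,i)$. Hence the third contribution is at most
$$4\sigma\,\Gamma\ \mathbb E\max_{e\in E_o}|\bar\Theta(e)|\le C\kappa\Gamma.$$

We have shown that $\Gamma\le C(K^{-98}+\kappa+\kappa\Gamma)$. For small $\gamma$, the last term can be absorbed. By Lemma 2(a),
$$\mathbb E[\chi N_o(J)]\le\Gamma+K^{-7}\le C\kappa+2K^{-7}\le\varepsilon/16.$$

*Proof of the claim for the other statistics.* An orthogonal matrix $O$ with $|O-I|\le1$ satisfies
$$|O-I|\le2\,|\operatorname{skew}O|,\tag{12}$$
because the symmetric part of $I-O$ is $\frac12(O-I)^T(O-I)$.

The function $\chi\operatorname{skew}(X_{e^-}X_{e^+}^T)$ is $CL$-Lipschitz, and it has mean zero by isotropy. By (G1) and (12), $\mathbb E[\chi|X_{e^-}X_{e^+}^T-I|]\le CL\sigma\le\varepsilon/16$. Finally, $\mathbb E|y_e|\le\sigma\sqrt q\le\varepsilon/16$. ∎

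### B.4 Completion of the Proofs

*Proof of Theorem 2.* Apply Lemma 4 with $\varepsilon=\varepsilon_0/4$ at the levels $t=k\sigma/K$, for $1\le k\le K$. With probability at least $1-K^{-10}$, all these points $tw$ lie in $\mathcal G_\varepsilon$, and $|w|\le K$.

Consecutive points are then at distance at most $\sigma\le\varepsilon/L$. By Lemma 3, the whole segment lies in $\mathcal G$, so (3) is tight along it.

The solution moves continuously from $X_i=I$, so it consists of rotations. For $d\le3$, lift it continuously to unit quaternions, starting from $u_i=1$. For any lift,
$$|\nabla X(e)|^2=8|\nabla u(e)|^2-2|\nabla u(e)|^4.\tag{13}$$
The left side stays below $\varepsilon_0^2$. By continuity, $|\nabla u(e)|\le\frac12$ throughout. ∎

*Proof of Theorem 3.* Apply Lemma 4 with $\varepsilon$ a small constant multiple of $\tau$. Let $O(y)=X_iX_j^T$ on $\mathcal G$, and $O(y)=I$ elsewhere.

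On $\mathcal G$, the derivative of $O$ is $\dot y\mapsto X_i(\theta_i-\theta_j)X_j^T$. It has rank at most $\binom d2$. By (9), its operator norm on the support of $\chi$ is at most $(1+C\varepsilon)\sqrt{R(i,j)}$.

Apply the variance bound in (G1) to $\chi(O-I)$, and use (11) and $\mathbb P(\chi<1)\le K^{-100}$. At every level $t\le\sigma$ this gives
$$\mathbb E|O-\mathbb EO|^2\le v:=(1+C\varepsilon)\binom d2\sigma^2R(i,j)+K^{-97}.$$
The hypotheses ensure that $v\le\tau/4$.

By isotropy, $\mathbb EO=\mu(t)I$ for a scalar $\mu(t)$, so $d(1-\mu^2)\le v$. The function $\mu$ is continuous, tends to $1$ as $t\to0$, and cannot vanish. Hence $\mu\ge1-v/d$, and
$$\mathbb E|O-I|^2=\frac{2d(1-\mu^2)}{1+\mu}\le v(1+v).$$
The event $y\notin\mathcal G$ adds at most $4dK^{-98}$ to the error of $\hat X$. ∎

## Appendix C: Proof of Theorem 4

Both bounds are trivial if $\lambda\le16$, so assume $\lambda>16$.

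### C.1 Cycle Slips

Let $h\in\mathcal H$ attain (4). Integrating along a spanning tree, write $h=k+\nabla\varphi$ with $k\in\mathbb Z^E$. Let $U_i$ be the planar rotation by $2\pi\varphi_i$.

The field $U$ is not $1$-liftable. Indeed, its lifts have half-angles $\pi(\varphi_i+n_i)$ with $n_i\in\mathbb Z$. Since $|h_e|<\frac12$, an increment of at most $1$ forces $k_e-\nabla n(e)$ to be even. If this held on every link, then $h/2$ would lie in $\mathcal H$, contradicting the choice of $h$.

A product of two $\frac12$-liftable fields, or of their inverses, is $1$-liftable. So no estimate is slip-free for both $Q=I$ and $Q=U$.

On the other hand, $|U_{e^-}U_{e^+}^T-I|\le2\sqrt2\,\pi|h_e|$. The two Gaussian laws of the data are therefore at total variation distance at most
$$\frac{2\sqrt2\,\pi\|h\|}{\sigma\sqrt{2\pi}}\le\frac4{\sigma\sqrt\lambda}.$$
The two success probabilities sum to at most $1+4/(\sigma\sqrt\lambda)$. This proves (a).

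### C.2 Tightness Implies Stability

Take $Q=I$ and $Y_e=I+y_e/\sqrt{c_e}$, and fix a small absolute constant $\delta$. Let $\mathcal T$ be the set of $y$ such that $|Y_e-I|\le\delta$ for all $e$, and (3) is tight with a $\delta$-liftable solution $X\in SO(d)^V$. On $\mathcal T$, put $\eta_e(y)=X_{e^-}X_{e^+}^T$.

**Lemma 5.** *For $y,y'\in\mathcal T$, we have $\|\eta(y)-\eta(y')\|\le10\,|y-y'|$.*

*Proof.* Let $X$ and $X'$ be the two solutions, and let $S$ be the quadratic form of $X$ and $Y$.

First, $S\ge0$. To see this, apply Proposition 1(b) to
$$U_i=\big[(I-s^2f_if_i^T)^{1/2},\ sf_i\big].$$
Since $S$ depends only on gradients, the resulting gap is $s^2S(f)+O(s^4)$ as $s\to0$.

If $d=2$, pad $X$, $X'$ and $Y$ with a diagonal entry $1$. This preserves $S\ge0$, so we may work in dimension three. Define $\nu_e\in\mathbb R^3$ by $a^TJ_eb=\nu_e\cdot(a\times b)$. Then $|\nu_e|$ and $|P_e-I|$ are at most $4\delta$.

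The field $U_i=X_i^TX_i'$ has a lift $u$ with $|\nabla u|\le2\delta$. Let $*$ denote quaternion conjugation, and put $\Omega=\operatorname{Im}(\nabla u\,\bar u^*)$. The columns of $U$ are $uau^*$ for $a\in\{\mathbf i,\mathbf j,\mathbf k\}$. Each column $f$ satisfies
$$\nabla f=2\Omega\times\bar f+O(|\nabla u|^2).$$
Summing over the columns gives $\sum\bar f\times\nabla f=4\Omega+O(|\nabla u|^2)$. By Proposition 1(b) and (13),
$$\langle Y,\eta(y)-\eta(y')\rangle\ge(4-C\delta)\|\nabla u\|^2-4\langle\nu,\Omega\rangle.\tag{14}$$

To bound the last term, test $S$ on the four fields $f_a=\operatorname{Im}(ua)$, for $a\in\{1,\mathbf i,\mathbf j,\mathbf k\}$. This choice is modeled on the qubit cloning map of [23]. For any quaternions $x,z$,
$$\operatorname{Im}x\times\operatorname{Im}z=\tfrac12\big(\operatorname{Im}(zx^*)-\operatorname{Im}(x^*z)\big).$$
Also, $\sum_aa^*va=0$ for every imaginary $v$. It follows that
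$$\sum_a\bar f_a\times\nabla f_a=2\Omega,\qquad\sum_a|\nabla f_a|^2=3|\nabla u|^2.$$
Hence $\sum_aS(f_a)\ge0$ gives $4\langle\nu,\Omega\rangle\le3(1+4\delta)\|\nabla u\|^2$.

For small $\delta$, the right side of (14) is thus at least
$$(1-C\delta)\|\nabla u\|^2\ge\tfrac1{10}\|\nabla U\|^2=\tfrac1{10}\|\eta(y)-\eta(y')\|^2.$$
Add the optimality inequality $\langle Y',\eta(y')-\eta(y)\rangle\ge0$, and apply Cauchy–Schwarz with $\|Y-Y'\|=|y-y'|$. ∎

### C.3 Loss of Tightness

Consider an off-diagonal entry $(a,b)$ of $\eta_e$. By Lemma 5, it is $10$-Lipschitz on $\mathcal T$. It therefore has a $10$-Lipschitz extension to all $y$.

Conjugating the data by the reflection in coordinate $a$ preserves $\mathcal T$ and the Gaussian law, and it reverses the sign of this entry. Taking the odd part of the extension under this symmetry gives a $10$-Lipschitz extension with mean zero.

Apply (G1) to these extensions at the levels $k\sigma/K$, and interpolate using the bound $|w|\le K$, which fails with negligible probability. Since $\sigma^2\log K\le\gamma$, the following event has probability at least $1-K^{-10}$:

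* $\sigma|w_e|\le\delta$ for all $e$;
* all the extensions are at most $\delta/20$ in absolute value at $tw$, for all $t\in[0,\sigma]$.

Suppose that this event occurs and that (3) is tight at every level $t\le\sigma$. By uniqueness and compactness, the solution normalized by $X_o=I$ is continuous in $t$. The set of $t\in[0,\sigma]$ with $tw\in\mathcal T$ is closed and contains $0$.

This set is also open. At any such $t$, (12) gives $|\eta_e-I|\le\delta/4$. By (13), the increments of the lift are then at most $\delta/4$, so nearby solutions are still $\delta$-liftable.

Hence $\sigma w\in\mathcal T$, and the solution at level $\sigma$ is slip-free. The probability that (3) is tight with a slip-free solution does not depend on the truth. By part (a), it is at most $\frac12+2/(\sigma\sqrt\lambda)$. This proves (b). ∎

## References

1. W. Pu, Y.-F. Liu, J. Yan, H. Liu, Z.-Q. Luo. Optimal estimation of sensor biases for asynchronous multi-sensor data fusion. *Math. Program.* 170 (2018). arXiv:1710.02808.
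2. W. Pu, Y.-F. Liu, Z.-Q. Luo. Efficient estimation of sensor biases for the 3-dimensional asynchronous multi-sensor system. arXiv:2109.01823.
3. D. Rosen, L. Carlone, A. Bandeira, J. Leonard. SE-Sync: a certifiably correct algorithm for synchronization over the special Euclidean group. arXiv:1612.07386.
4. D. Cifuentes, S. Agarwal, P. Parrilo, R. Thomas. On the local stability of semidefinite relaxations. *Math. Program.* 193 (2022).
5. A. Eriksson, C. Olsson, F. Kahl, T.-J. Chin. Rotation averaging and strong duality. arXiv:1705.01362.
6. A. McRae, N. Boumal. Benign landscapes of low-dimensional relaxations for orthogonal synchronization on general graphs. arXiv:2307.02941.
7. N. Boumal. A Riemannian low-rank method for optimization over semidefinite matrices with block-diagonal constraints. arXiv:1506.00575.
8. A. Bandeira, Y. Khoo, A. Singer. Open problem: tightness of maximum likelihood semidefinite relaxations. *COLT* (2014).
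9. A. Bandeira, N. Boumal, A. Singer. Tightness of the maximum likelihood semidefinite relaxation for angular synchronization. *Math. Program.* 163 (2017).
10. Y. Zhong, N. Boumal. Near-optimal bounds for phase synchronization. *SIAM J. Optim.* 28 (2018).
11. S. Ling. Improved performance guarantees for orthogonal group synchronization via generalized power method. arXiv:2012.00470.
12. C. Gao, A. Y. Zhang. Optimal orthogonal group synchronization and rotation group synchronization. arXiv:2109.13491.
13. S. Howard, D. Cochran, W. Moran, F. Cohen. Estimation and registration on graphs. arXiv:1010.2983.
14. N. Boumal, A. Singer, P.-A. Absil, V. Blondel. Cramér–Rao bounds for synchronization of rotations. *Inf. Inference* 3 (2014).
15. L. Carlone, A. Censi. From angular manifolds to the integer lattice: guaranteed orientation estimation with application to pose graph optimization. arXiv:1211.3063.
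16. R. Lyons, Y. Peres. *Probability on Trees and Networks.* Cambridge University Press (2016).
17. H. Wente. An existence theorem for surfaces of constant mean curvature. *J. Math. Anal. Appl.* 26 (1969).
18. H. Federer, W. Fleming. Normal and integral currents. *Ann. of Math.* 72 (1960).
19. M. Ledoux. *The Concentration of Measure Phenomenon.* AMS (2001).
20. G. Pisier. Probabilistic methods in the geometry of Banach spaces. *Lecture Notes in Math.* 1206 (1986).
21. J. Tropp. An introduction to matrix concentration inequalities. *Found. Trends Mach. Learn.* 8 (2015).
22. X. Chen, R. Tessera, X. Wang, G. Yu. Metric sparsification and operator norm localization. *Adv. Math.* 218 (2008).
23. V. Bužek, M. Hillery. Quantum copying: beyond the no-cloning theorem. *Phys. Rev. A* 54 (1996).
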